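\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[A Short Proof for Inhomogeneous Oscillatory Integrals]
{A Short Proof of the Point-wise Estimates for Inhomogeneous Oscillatory Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the space-time estimates of T.~Huang, S.~Huang and Zheng for $\mathcal F^{-1}(e^{ita(\cdot)}\psi(\cdot))$, where the phase $a$ is elliptic and non-degenerate, and $a$ and $\psi$ may have different orders at the origin and at infinity. One integration by parts formula, valid on all of $\R^n\setminus\{0\}$, bounds the oscillatory integral by a positive one, which is then estimated by two changes of variables. Neither a partition of unity nor a stationary phase theorem is used. The inequalities between the orders assumed in the original theorem turn out to be unnecessary.
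\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the main theorem of T.~Huang, S.~Huang and Zheng \cite[Theorem 3.1]{HHZ}, which continues the work of Kenig, Ponce and Vega \cite{KPV} on the Cauchy problem
\begin{equation}\label{cauchy}
\partial_tu=ia(D)u,\quad u(0,\cdot)=u_0,
\end{equation}
where $D=-i\nabla_x$ and $a$ is a real symbol on $\R^n$. If the smoothness of the solution is measured by a Fourier multiplier $\psi(D)$, then $\psi(D)u(t,\cdot)=(2\pi)^{-n}I(t,\cdot)*u_0$ with
\begin{equation}\label{I}
I(t,x)=\int_{\R^n}e^{i(ta(\xi)+x\cdot\xi)}\psi(\xi)\,d\xi,\quad t\neq0,\ x\in\R^n.
\end{equation}
Point-wise bounds for $I$ therefore give global smoothing effects for \eqref{cauchy}. The following result of Ben-Artzi, Koch and Saut \cite{BKS} shows what such bounds look like when $a$ is not homogeneous.

\begin{theorem}\label{thBKS}
For $a(\xi)=|\xi|^4+|\xi|^2$ and a monomial $\psi(\xi)=\xi^\alpha$, one has
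\[
|I(t,x)|\le
\begin{cases}
C|t|^{-\frac{n+|\alpha|}{2}}(1+|t|^{-\frac12}|x|)^{|\alpha|}&\text{if }|t|\ge\max\{1,|x|\},\\
C|t|^{-\frac{n+|\alpha|}{4}}(1+|t|^{-\frac14}|x|)^{-\frac{n-|\alpha|}{3}}&\text{otherwise}.
\end{cases}
\]
\end{theorem}

The phases $|\xi|^m$ were treated by Miyachi \cite{Mi}, and non-degenerate elliptic polynomials by Cui \cite{Cui} and by Kim, Arnold and Yao \cite{KAY}, among others. The theorem of \cite{HHZ} extends Theorem \ref{thBKS} to phases that need be neither radial nor polynomial. Its proof rests on two long lemmas, one for high and one for low frequencies. Each of them splits the integral according to the size and the direction of $\nabla a+x/t$, localizes to pieces on which $\nabla a$ is injective, cuts out a ball around an approximate critical point, and chooses auxiliary parameters case by case. We know of no other proof in print in this generality. The standard alternative would be a dyadic decomposition, as used for radial phases by Guo, Peng and Wang \cite{GPW}. That route needs a uniform stationary phase theorem on some annuli, a separate non-stationary estimate on the others, and a summation. Suitable uniform theorems are due to Alazard, Burq and Zuily \cite{ABZ} and to Lee and Oh \cite{LO}, whose proofs involve further decompositions.

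We do not decompose the oscillatory integral at all. If $w(|\xi|)$ denotes the size of the symbol $\psi$, we show directly that, for large $K$,
\begin{equation}\label{key}
|I(t,x)|\le C\int_{\R^n}w(|\xi|)\left(1+\frac{|x+t\nabla a(\xi)|^2}{h(\xi)^2}\right)^{-\frac K2}d\xi,
\qquad h(\xi)^2=\frac1{|\xi|^2}+\frac{|x|}{|\xi|}.
\end{equation}
The first term of $h^2$ accounts for the singularity at the origin, and the second is the size that the Hessian of $ta$ has at a critical point of the phase. With this choice one computation covers the origin, the critical points and infinity. The right side of \eqref{key} is then governed by a single frequency $R$, and the space-time domains in the theorem only record whether $R$ is large or small.

The tools behind this argument are known. With a constant in place of $h$, our integration by parts is a classical device for compactly supported amplitudes; see Bahouri, Chemin and Danchin \cite[Chapter 8]{BCD}. Gressman \cite[Theorem 1]{Gr} bounds oscillatory integrals by positive integrals in which the gradient of the phase is measured at a variable scale. His setting is far more general, and his proof uses a covering lemma and a partition of unity. The gradient of the phase serves as a new variable in \cite{ABZ,LO}. What we add is the explicit scale $h$, which depends on neither $a$ nor $t$ and makes the classical computation global, and the reduction of all cases to the frequency $R$.

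Section \ref{sec2} proves \eqref{key} and estimates its right side. Subsection \ref{sec31} deduces the theorem of \cite{HHZ}, with fewer hypotheses, as Theorem \ref{main}, and gives two examples. Subsection \ref{sec32} records a smoothing estimate for \eqref{cauchy}.

Throughout, $\Omega=\R^n\setminus\{0\}$ with $n\ge1$, and $Ha$ is the Hessian matrix of $a$. For an open set $B\subset\Omega$, the class $S^b(B)$ consists of the $f\in C^\infty(B)$ with $|\partial^\alpha f(\xi)|\le c_\alpha|\xi|^{b-|\alpha|}$ on $B$ for every multi-index $\alpha$. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $t,x,\xi$ and of the parameters $\epsilon,R$ below, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

\section{Oscillatory integrals}\label{sec2}

Fix $m_1,m_2>1$ and $b_1,b_2\ge-\frac n2$, and put
\[
v(r)=\begin{cases}r^{m_1-1}&\text{if }0<r\le1,\\ r^{m_2-1}&\text{if }r>1,\end{cases}
\qquad
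w(r)=\begin{cases}r^{b_1}&\text{if }0<r\le1,\\ r^{b_2}&\text{if }r>1.\end{cases}
\]
Since $\log v$ and $\log w$ are continuous and piecewise linear in $\log r$, we have
\begin{equation}\label{vw}
v(sr)\ge v(r)\min_{j=1,2}s^{m_j-1},\qquad w(sr)\le w(r)\max_{j=1,2}s^{b_j}\qquad(r,s>0).
\end{equation}
In this section $a,\psi\in C^\infty(\Omega)$, $a$ is real valued, and we assume on $\Omega$ that
\begin{equation}\label{symbol}
|\partial^\alpha\nabla a|\lesssim|\xi|^{-|\alpha|}|\nabla a|,\qquad
|\partial^\alpha\psi|\lesssim|\xi|^{-|\alpha|}w(|\xi|)\qquad\text{for each }\alpha,
\end{equation}
and
\begin{equation}\label{elliptic}
|\nabla a|\approx v(|\xi|),\qquad|\det Ha|\gtrsim|\xi|^{-n}|\nabla a|^n.
\end{equation}
As in \cite{HHZ}, $I(t,\cdot)$ means the tempered distribution $(2\pi)^n\mathcal F^{-1}(e^{ita}\psi)$. Fix an integer $K>2(n+\max\{b_1,b_2\})$, so that in particular $K>n$. For $t\ne0$ and $x\in\R^n$, define three functions of $\xi\in\Omega$ by
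\[
\Phi=ta(\xi)+x\cdot\xi,\qquad
h=\left(|\xi|^{-2}+|x||\xi|^{-1}\right)^{\frac12},\qquad
Q=\left(h^2+|\nabla\Phi|^2\right)^{\frac12}.
\]
Note that $|\xi|^{-1}\le h\le Q$. Our first lemma is \eqref{key}.

\begin{lemma}\label{lm1}
For $t\neq0$, the distribution $I(t,\cdot)$ is a continuous function, and
\begin{equation}\label{positive}
|I(t,x)|\lesssim\int_\Omega w(|\xi|)\,(h/Q)^K\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
Tf=h^2Q^{-2}f+i\operatorname{div}\left(Q^{-2}f\,\nabla\Phi\right).
\]
For $f\in C_c^\infty(\Omega)$, an integration by parts gives
\begin{equation}\label{ibp}
\int e^{i\Phi}\,Tf\,d\xi=\int e^{i\Phi}\left(h^2+|\nabla\Phi|^2\right)Q^{-2}f\,d\xi=\int e^{i\Phi}f\,d\xi .
\end{equation}

We claim that each application of $T$ gains a factor $h/Q$. For a positive function $g$, write $f\prec g$ if $|\partial^\alpha f|\lesssim g\,h^{|\alpha|}$ on $\Omega$ for each $\alpha$. The Leibniz and chain rules give the usual properties of such symbol classes:
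\[
f_1\prec g_1,\ f_2\prec g_2\ \Rightarrow\ f_1f_2\prec g_1g_2;\qquad
f\prec g\ \Rightarrow\ \nabla f\prec gh;\qquad
0<f\prec f\ \Rightarrow\ \tfrac1f\prec\tfrac1f .
\]
Since $|\xi|^{-1}\le h$, we have $h^2\prec h^2$. For $|\alpha|\ge1$, \eqref{symbol} and $|t\nabla a|\le|\nabla\Phi|+|x|$ yield
\[
|\partial^\alpha\nabla\Phi|\lesssim\frac{|\nabla\Phi|+|x|}{|\xi|}\,|\xi|^{1-|\alpha|}
\le(Qh+h^2)\,h^{|\alpha|-1}\le2Qh^{|\alpha|}.
\]
Thus $\nabla\Phi\prec Q$. It follows that $Q^2\prec Q^2$, and so $Q^{-2}\prec Q^{-2}$. As $h\le Q$, the definition of $T$ now proves the claim:
\begin{equation}\label{gain}
f\prec g\quad\Rightarrow\quad Tf\prec g\,h/Q .
\end{equation}

It remains to approximate $\psi$ by test functions. Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin, and for $0<\epsilon<1$ let $\psi_\epsilon(\xi)=(\chi(\epsilon\xi)-\chi(\xi/\epsilon))\psi(\xi)$. Then $\psi_\epsilon\in C_c^\infty(\Omega)$, and $\psi_\epsilon\prec w(|\xi|)$ uniformly in $\epsilon$. Applying \eqref{ibp} and \eqref{gain} $K$ times, we obtain
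\[
\int e^{i\Phi}\psi_\epsilon\,d\xi=\int e^{i\Phi}\,T^K\psi_\epsilon\,d\xi,
\qquad|T^K\psi_\epsilon|\lesssim w(|\xi|)\,(h/Q)^K .
\]
Let $\epsilon\to0$ with $t$ fixed. The first integral tends to $I(t,\cdot)$ as a distribution. For $x$ in a bounded set we have $|\nabla\Phi|\ge1$ when $|\xi|$ is large, so the majorant is at most a fixed multiple of the integrable function $w(|\xi|)(1+|\xi|)^{-K/2}$. Moreover, $T^K\psi_\epsilon=T^K\psi$ on any given compact subset of $\Omega$ once $\epsilon$ is small. Hence the second integral converges locally uniformly in $x$, and the lemma follows.
\end{proof}

The next lemma allows us to take $\nabla\Phi$ as a new variable without localizing. Its proof is the classical argument that a proper local diffeomorphism is a finite covering.

\begin{lemma}\label{lm2}
There is a number $d$, depending only on $a$, such that for all $t\ne0$, $x\in\R^n$ and Borel functions $F\ge0$,
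\[
\int_\Omega F(\nabla\Phi)\,|\det H\Phi|\,d\xi\le d\int_{\R^n}F(\eta)\,d\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{elliptic}, $\nabla a:\Omega\to\Omega$ is a local diffeomorphism, and it is proper, that is, compact sets have compact preimages. The fibre over a point $\eta\in\Omega$ is thus discrete and compact, hence finite. Surround its points by disjoint open sets, each mapped diffeomorphically onto a neighborhood of $\eta$. By properness, these sets contain the fibres over all points close to $\eta$, so the cardinality of the fibre is locally constant. Since $\Omega$ has at most two components, this cardinality is bounded by some $d$. Then $\nabla\Phi=x+t\nabla a$ also takes each value at most $d$ times, and the change of variables formula gives the result.
\end{proof}

We can now estimate $I$ in terms of one frequency.

\begin{lemma}\label{lm3}
Let $R>0$ and $M=|x|+R^{-1}$. If $|t|v(R)\approx M$, then
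\begin{equation}\label{oneR}
|I(t,x)|\lesssim w(R)\,(R/M)^{\frac n2}.
\end{equation}
\end{lemma}

\begin{proof}
If $|\xi|\ge R$, then $M\lesssim|t\nabla a|$ because $v$ is increasing. If $|\xi|<R$, then $M\le|x|+|\xi|^{-1}\le|t\nabla a|+2Q$. So there is a constant $c>0$ such that
\begin{equation}\label{twosided}
2cM-Q\le|t\nabla a|\le M+Q\quad\text{on }\Omega,
\end{equation}
the upper bound being the triangle inequality. We estimate the integral in \eqref{positive} on $E=\{\xi\in\Omega;\ Q\le cM\}$ and on its complement. Note that $MR\ge1$.

{\bf Step 1: The integral over $E$.} Here \eqref{twosided} gives $|t\nabla a|\approx M$. This means $v(|\xi|)\approx v(R)$, so $|\xi|\approx R$ by \eqref{vw}. Therefore, on $E$,
\[
w(|\xi|)\lesssim w(R),\qquad h^2\lesssim M/R,\qquad|\det H\Phi|=|t|^n|\det Ha|\gtrsim(M/R)^n,
\]
where the last bound comes from \eqref{elliptic}. By Lemma \ref{lm2} and $K>n$,
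\[
\int_Ew(|\xi|)\Big(\frac hQ\Big)^Kd\xi
\lesssim w(R)\Big(\frac RM\Big)^n\int_{\R^n}\Big(1+\frac RM|\eta|^2\Big)^{-\frac K2}d\eta
\approx w(R)\Big(\frac RM\Big)^{\frac n2}.
\]

{\bf Step 2: The integral over $\Omega\setminus E$.} Here $Q\gtrsim M+|\xi|^{-1}$, while $h^2\le|\xi|^{-1}(M+|\xi|^{-1})$. Hence $(h/Q)^2\lesssim(1+M|\xi|)^{-1}$. The substitution $\zeta=M\xi$, together with \eqref{vw} and the choice of $K$, gives
\[
\int_{\Omega\setminus E}w(|\xi|)\Big(\frac hQ\Big)^Kd\xi
\lesssim\frac{w(1/M)}{M^n}\int_{\R^n}\frac{|\zeta|^{b_1}+|\zeta|^{b_2}}{(1+|\zeta|)^{K/2}}\,d\zeta
\approx\frac{w(1/M)}{M^n}.
\]
Finally, since $b_1,b_2\ge-\frac n2$, \eqref{vw} with $s=(MR)^{-1}\le1$ shows that $w(1/M)\le(MR)^{n/2}w(R)$. This proves \eqref{oneR}.
\end{proof}

\begin{remark}
If we only assume $b_1,b_2>-n$, and also take $K>n$, the same proof without its last step gives
\[
|I(t,x)|\lesssim w(R)(R/M)^{\frac n2}+M^{-n}w(1/M).
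\]
The role of the condition $b_j\ge-\frac n2$ is to make the first term absorb the second.
\end{remark}

\begin{remark}
We have used $K$ derivatives of $\psi$ and $K+1$ derivatives of $a$. The auxiliary Lemmas 2.1 and 2.2 of \cite{HHZ} allow smaller values of $K$, and we do not recover that refinement. It plays no part in the main theorem of \cite{HHZ}, which concerns smooth symbols.
\end{remark}

\section{Main results and applications}

\subsection{Main results}\label{sec31}
All that is left is to write down a frequency $R$ to which Lemma \ref{lm3} applies.

\begin{theorem}\label{main}
Let $0<r_0<R_0$, $B_1=\{\xi\in\Omega;\ |\xi|<R_0\}$ and $B_2=\{\xi\in\Omega;\ |\xi|>r_0\}$. For $j=1,2$, let $m_j>1$, $b_j\ge-\frac n2$ and $\nu_j=\frac{n(m_j-2)-2b_j}{2(m_j-1)}$. Let $a,\psi\in C^\infty(\Omega)$ with $a$ real valued, and assume for $j=1,2$ that $a\in S^{m_j}(B_j)$, $\psi\in S^{b_j}(B_j)$ and
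\begin{equation}\label{hyp}
|\nabla a(\xi)|\approx|\xi|^{m_j-1},\qquad|\det Ha(\xi)|\gtrsim|\xi|^{n(m_j-2)}\qquad\text{on }B_j .
\end{equation}
Given $t_0,N>0$, there is a constant $C$ such that for all $t\ne0$ and $x\in\R^n$,
\begin{equation}\label{result}
|I(t,x)|\le
\begin{cases}
C|t|^{-\frac{n+b_1}{m_1}}\big(1+|t|^{-\frac1{m_1}}|x|\big)^{-\nu_1}&\text{if }|t|\ge t_0\text{ and }|x|\le N|t|,\\[3pt]
C|t|^{-\frac{n+b_2}{m_2}}\big(1+|t|^{-\frac1{m_2}}|x|\big)^{-\nu_2}&\text{if }|t|<t_0\text{ or }|x|>N|t|.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
On $B_j$ we have $v(|\xi|)\approx|\xi|^{m_j-1}$ and $w(|\xi|)\approx|\xi|^{b_j}$, so \eqref{symbol} and \eqref{elliptic} hold on $\Omega=B_1\cup B_2$. Let $j=1$ in the first case of \eqref{result} and $j=2$ in the second. Write $m=m_j$, $b=b_j$, and set
\[
\sigma=1+|t|^{-\frac1m}|x|,\qquad R=|t|^{-\frac1m}\sigma^{\frac1{m-1}}.
\]
Then $R^{m-1}=|t|^{-\frac{m-1}m}+|x|/|t|$, so $R\lesssim1$ if $j=1$ and $R\gtrsim1$ if $j=2$. In both cases $v(R)\approx R^{m-1}$ and $w(R)\approx R^b$. Since $\sigma\ge1$,
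\[
M=|x|+R^{-1}=|t|^{\frac1m}\big(\sigma-1+\sigma^{-\frac1{m-1}}\big)\approx|t|^{\frac1m}\sigma=|t|R^{m-1}\approx|t|v(R).
\]
Lemma \ref{lm3} therefore gives
\[
|I(t,x)|\lesssim R^{b+\frac n2}M^{-\frac n2}
\approx|t|^{-\frac{n+b}m}\sigma^{\frac{2b+n}{2(m-1)}-\frac n2}
=|t|^{-\frac{n+b}m}\sigma^{-\nu_j}.\qedhere
\]
\end{proof}

Theorem 3.1 of \cite{HHZ} is the same statement with three further hypotheses: $m_1\le m_2$, $b_1\le b_2$, and an inequality relating $r_0$ and $R_0$ to the constants in the gradient bounds of \eqref{hyp}. The first example below already appears in \cite{HHZ}. The second includes cases in which both orderings fail.

\begin{example}
Let $a(\xi)=|\xi|^4+|\xi|^2$ and $\psi(\xi)=\xi^\alpha$. Then
\[
\nabla a=(4|\xi|^2+2)\xi,\qquad\det Ha=(4|\xi|^2+2)^{n-1}(12|\xi|^2+2).
\]
Theorem \ref{main} with $m_1=2$, $m_2=4$, $b_1=b_2=|\alpha|$ and $t_0=N=1$ is Theorem \ref{thBKS}.
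\end{example}

\begin{example}
Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and let $a(\xi)=\langle\xi\rangle^m-1$ and $\psi(\xi)=\langle\xi\rangle^b$ with $m>1$ and $b\ge-\frac n2$. Then
\[
\nabla a=m\langle\xi\rangle^{m-2}\xi,\qquad
\det Ha=m^n\langle\xi\rangle^{n(m-2)-2}\big(1+(m-1)|\xi|^2\big),
\]
so \eqref{result} holds with $(m_1,b_1)=(2,0)$ and $(m_2,b_2)=(m,b)$. For $m<2$ and $b<0$ we have $m_1>m_2$ and $b_1>b_2$.
\end{example}

\subsection{Global smoothing effects for dispersive equations}\label{sec32}
A direct consequence is a dispersive estimate of the type considered in \cite{KPV}, with no cutoff at low frequencies.

\begin{corollary}
If $a$ is as in Theorem \ref{main}, then for every Schwartz function $u_0$ and $t\ne0$,
\[
\big\|\,|\det Ha|^{\frac12}(D)\,e^{ita(D)}u_0\big\|_{L^\infty}\le C|t|^{-\frac n2}\|u_0\|_{L^1}.
\]
\end{corollary}

\begin{proof}
By \eqref{hyp} and the chain rule, $\psi=|\det Ha|^{1/2}$ belongs to $S^{b_j}(B_j)$ with $b_j=\frac{n(m_j-2)}2>-\frac n2$. For these orders $\nu_j=0$ and $\frac{n+b_j}{m_j}=\frac n2$. Thus \eqref{result} bounds the convolution kernel by $C|t|^{-n/2}$.
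\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{A stationary phase type estimate}, Proc. Amer. Math. Soc. 145 (2017), 2871--2880; arXiv:1511.01439.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BKS} M. Ben-Artzi, H. Koch and J.-C. Saut, \emph{Dispersion estimates for fourth order Schr\"odinger equations}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 87--92.

\bibitem{Cui} S. Cui, \emph{Pointwise estimates for oscillatory integrals and related $L^p$--$L^q$ estimates II: multidimensional case}, J. Fourier Anal. Appl. 12 (2006), 605--627.

\bibitem{Gr} P. T. Gressman, \emph{Scalar oscillatory integrals in smooth spaces of homogeneous type}, arXiv:1205.5774.

\bibitem{GPW} Z. Guo, L. Peng and B. Wang, \emph{Decay estimates for a class of wave equations}, J. Funct. Anal. 254 (2008), 1642--1660.

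\bibitem{HHZ} T. Huang, S. Huang and Q. Zheng, \emph{Inhomogeneous oscillatory integrals and global smoothing effects for dispersive equations}, arXiv:1612.09072.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{KAY} J. Kim, A. Arnold and X. Yao, \emph{Global estimates of fundamental solutions for higher-order Schr\"odinger equations}, arXiv:1104.5367.

\bibitem{LO} S. Lee and S. Oh, \emph{Uniform stationary phase estimate with limited smoothness}, arXiv:2012.12572.

\bibitem{Mi} A. Miyachi, \emph{On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 267--315.

\end{thebibliography}

\end{document}
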